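\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cF}{\mathcal F}
\newcommand{\bn}{\mathbf n}\newcommand{\bH}{\mathbf H}\newcommand{\bF}{\mathbf F}
\newcommand{\hh}{\mathsf h}\newcommand{\pp}{\mathsf p}\newcommand{\zz}{\mathsf z}\newcommand{\ee}{\mathsf e}
\newcommand{\inv}{\mathrm{inv}}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\md}{mod}

\begin{document}
\title[Exact symmetry of entropy]{Exact symmetry of entropy for diagonalizable actions over arbitrary local fields}
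\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For a measure invariant under a diagonalizable group, opposite coarse Lyapunov exponents may contribute different amounts of entropy. Einsiedler and Lindenstrauss bounded the difference by the contribution of the group that preserves the leafwise measures. We show that once the contributions of these groups are subtracted, opposite exponents contribute exactly the same amount. This holds over all local fields, including those of positive characteristic. It also holds for a single diagonalizable element, where the earlier bound gives no information.
\end{abstract}
\maketitle

\section{Introduction}

Fix local fields $k_1,\dots,k_m$, of arbitrary and possibly different characteristics, a closed subgroup $G$ of $M=\prod_\ell\SL(d,k_\ell)$, and a discrete subgroup $\Gamma<G$. Let $\bn\mapsto a^{\bn}$ be a homomorphism from $\Z^r$, $r\ge1$, to the diagonal elements of $G$, with image $A$. Let $\mu$ be an $A$-invariant ergodic probability measure on $X=G/\Gamma$.

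Conjugation by $a^\bn$ multiplies the absolute value of each matrix entry by $e^{\alpha(\bn)}$ for some linear functional $\alpha$. The nonzero functionals that occur are the \emph{Lyapunov exponents}, and their classes $[\alpha]$ modulo positive scalars are the \emph{coarse} ones. Let $M_{[\alpha]}$ consist of the $g\in M$ for which $g-1$ is supported on entries with exponent in $[\alpha]$, and put $U_{[\alpha]}=G\cap M_{[\alpha]}$. Let $C$ consist of the elements of $M$ supported on entries with exponent zero.

We write $\mu_x^{[\alpha]}$ for the leafwise measure of $\mu$ on $U_{[\alpha]}$, a Radon measure up to scalars. Its \emph{invariance group} is
\[
I_x^{[\alpha]}=\{u\in U_{[\alpha]}:\mu_x^{[\alpha]}u=\mu_x^{[\alpha]}\}.
\]
If $\alpha(\bn)>0$ and $\Omega$ is a bounded neighborhood of $1$ in $U_{[\alpha]}$, the \emph{entropy contribution} of $[\alpha]$ is the almost surely constant limit
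\[
D_\mu(\bn,[\alpha])=-\lim_{j\to\infty}\tfrac1j\log\mu_x^{[\alpha]}(a^{-j\bn}\Omega a^{j\bn}).
\]
The same formula with the Haar measure of $I_x^{[\alpha]}$ defines $D^\inv_\mu(\bn,[\alpha])$. Extending work of Katok and Spatzier \cite{KS}, Einsiedler and Lindenstrauss \cite[Thm.~1.1]{EL18} proved that
\begin{equation}\label{EL}
D^\inv_\mu(\bn,[\alpha])\ge D_\mu(\bn,[\alpha])-D_\mu(-\bn,[-\alpha]).
\end{equation}
We show that the gap in \eqref{EL} is exactly $D_\mu^\inv(-\bn,[-\alpha])$.

\begin{Theorem}\label{main}
Let $G,\Gamma,A,\mu$ be as above, and let $\alpha(\bn)>0$. Then
\[
D_\mu(\bn,[\alpha])-D^\inv_\mu(\bn,[\alpha])=D_\mu(-\bn,[-\alpha])-D^\inv_\mu(-\bn,[-\alpha]).
\]
\end{Theorem}

Inequality \eqref{EL} produces invariance only from an imbalance of entropy. There is never an imbalance when $r=1$. Theorem~\ref{main} also transfers invariance from one direction to the opposite one.

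\begin{Corollary}\label{cor}
In the same setting, the following hold almost surely.
\begin{enumerate}
\item $\mu_x^{[\alpha]}$ is the Haar measure of a closed subgroup if and only if $\mu_x^{[-\alpha]}$ is.
\item Equality holds in \eqref{EL} if and only if $I_x^{[-\alpha]}$ is trivial.
\item If $r=1$, the invariance groups of the stable and unstable leafwise measures have equal entropy contributions. In particular, one is nontrivial if and only if the other is.
\end{enumerate}
\end{Corollary}

Over $\R$ and $\Q_p$, under a condition on the eigenvalues of $A$, Theorem~\ref{main} is close to \cite[Thm.~1.2]{EL18}, which restores symmetry on a quotient of a homogeneous subspace of $X$. That theorem rests on the classification of measures invariant under unipotent groups \cite{R91,R95,MT94,MT96}. The main novelty here is in positive characteristic. There, to our knowledge, such a classification is available only in special cases \cite{EG,MSG}. Moreover, the groups $I_x^{[\alpha]}$ need be neither algebraic nor independent of $x$. For instance, take the shift on $\F_p^\Z$, with coordinates independent and uniform on a random Sturmian set and zero elsewhere. Einsiedler, Lindenstrauss and Mohammadi \cite{ELM} overcame this difficulty for the full diagonal group of $\SL(d)$ and for joinings, using a theorem of Pink and \cite{MSG}.

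We use no measure classification theorem. Its place is taken by the following description of the invariance groups.

\begin{Theorem}\label{structure}
For almost every $x$ the following hold.
\begin{enumerate}
\item $I^{[\alpha]}_{ux}=I^{[\alpha]}_x$ for every $[\beta]$ and $\mu_x^{[\beta]}$-almost every $u$.
\item Let $u\in I_x^{[\alpha]}$ and $v\in\supp\mu_x^{[-\alpha]}$. If $uv=v'zu'$ with $v'\in M_{[-\alpha]}$, $z\in C$ and $u'\in M_{[\alpha]}$, then $u'\in I_x^{[\alpha]}$.
\end{enumerate}
\end{Theorem}

Several ideas in the proofs are borrowed. Conditioning on the leafwise measures comes from \cite{EL18}, the product structure from Einsiedler and Katok \cite{EK}, and conditioning invariance groups on the Pinsker factor from \cite{ELM}. The alternative between extra invariance and joint integrability, and the entropy count that follows it, go back to Ratner and to Margulis and Tomanov \cite{MT94}. Our form of it resembles the exponential drift of \cite{BQ,EM,BEFR}. We also use the Hopf argument. To handle non-algebraic groups we add two ingredients: Furstenberg's multiple recurrence theorem turns approximate inclusions between different scales into exact ones, and \S\ref{global} supplies a substitute for analytic continuation.

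\section{Preliminaries on leafwise measures and recurrence}

\subsection{Standard facts}
Let $U$ be a closed subgroup normalized by $A$ and expanded by an element of $A$, and let $\cA$ be an $A$-invariant $\sigma$-algebra. We write $\mu_x^\cA$ for the conditional measures and $\mu_x^{\cA,U}$ for their leafwise measures, omitting $\cA$ when it is trivial. A \emph{$U$-pair} $(x,ux)$ consists of two points drawn independently from a random atom of a $\sigma$-algebra subordinate to $U$. The atoms can be made arbitrarily large, so a statement about almost every $U$-pair is one about almost every $x$ and $\mu_x^U$-almost every $u$. A function is \emph{$U$-invariant} if it agrees at the two points of almost every $U$-pair.

We use the following facts as \cite{EL18} does, over all local fields and relative to an invariant $\sigma$-algebra.

\begin{itemize}
\item[(L1)] \cite[\S\S6--7]{EL10}, \cite[\S2]{EL18}, \cite[\S3]{EL08}. On a conull set, $1\in\supp\mu_x^{\cA,U}$, $\mu_x^{\cA,U}=\mu_{ux}^{\cA,U}u$, and $\mu_{bx}^{\cA,U}=b\mu_x^{\cA,U}b^{-1}$ for $b\in A$. Leafwise measures are unchanged if we add $U$-invariant sets to $\cA$, or replace $U$ by a closed subgroup containing their supports.

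\item[(L2)] \cite{EK}, \cite[\S8]{EL10}, \cite[\S2.1]{EL18}. If $\beta,\gamma$ are linearly independent, then $\mu_x^{\cA,[\beta]}$ is a $U_{[\gamma]}$-invariant function. If $U$ is the product of the $U_{[\beta]}$ with $\beta$ in a convex cone, then $\mu_x^{\cA,U}$ is the product of the $\mu_x^{\cA,[\beta]}$ in a suitable order. An extreme exponent may be placed first.

\item[(L3)] \cite[\S7]{EL10}, \cite[\S2]{EL18}. The entropy contribution of $\mu_x^{\cA,[\beta]}$ extends from $\{\beta>0\}$ to a linear functional $d_\beta^\cA$, which is a multiple of $\beta$. It vanishes only if these leafwise measures are trivial. We have $h_\mu(a^\bn|\cA)=\sum_{\beta(\bn)>0}d^\cA_\beta(\bn)$, the sum being over coarse exponents. Hence $\sum_{[\beta]}d_\beta^\cA=0$.

\item[(L4)] \cite[Lem.~3.3, Cor.~3.4]{EL18}, whose proofs apply to any $U$ as above. Let $\cA'$ be generated by $\cA$ and the map $x\mapsto\mu_x^{\cA,U}$. Then the invariance group of $\mu_x^{\cA,U}$ preserves $\mu_x^{\cA'}$, and $\mu_x^{\cA',U}$ is its Haar measure.

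\item[(L5)] \cite[\S7]{EL10} with \cite{RS}. The Pinsker $\sigma$-algebra $\Pi$ of $b\in A$ consists of the sets invariant under the expanding horospherical group of $b$, or equivalently of $b^{-1}$. For bounded $f,g$ we have $\mathbb E(f\cdot g\circ b^n|\Pi)-\mathbb E(f|\Pi)\,\mathbb E(g|\Pi)\circ b^n\to0$ in $L^1$ as $|n|\to\infty$.

\item[(L6)] \cite[\S9]{MT94}, \cite[Thm.~7.9]{EL10}. If $b$ normalizes and expands $U$, the contribution of $U$ to the entropy of a $b$-invariant measure is at most $\log\md_U(b)$. Equality forces $U$-invariance. Here $\md_U(b)$ is the factor by which conjugation by $b$ multiplies volumes in $U$.
\end{itemize}

Let $\cA_\beta$ be the $\sigma$-algebra generated by $x\mapsto\mu_x^{[\beta]}$. By (L4), $d_\beta^\inv:=d_\beta^{\cA_\beta}$ is the linear extension of $D^\inv_\mu(\cdot,[\beta])$. Put $\delta_\beta=d_\beta-d_\beta^\inv$. Theorem~\ref{main} says that $\delta_\alpha+\delta_{-\alpha}=0$.

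\subsection{Normalizing the action}\label{normal}
By (L1), we may enlarge $G$, $M$ and the fields. We therefore take $M=\prod_k\GL(d,k)$, with at most one field of each of the following types: $\C$, a finite extension of a given $\Q_p$, or a local field of a given characteristic $p$. We take $G=M\times C_0$, where $C_0$ is an auxiliary compact group of diagonal matrices. The \emph{rank} of $A$ is the dimension of the real span of the vectors $\log|a^\bn|$, formed from the diagonal entries of the $M$-components.

Let $\theta_k$ be the inverse of a uniformizer, and let $\theta_\C=e$. Write the $M$-component of $a^\bn$ as $a_0^\bn c^\bn$, where the entries of $a_0^\bn$ are powers of the $\theta_k$ (real powers for $\C$) and $c^\bn$ lies in a compact diagonal group $C_1$. The measure $\int_{C_1}g^{-1}\mu\times\delta_g\,dg$ on $X\times C_1$ is invariant under the action obtained by moving $c^\bn$ from the $M$-component to the new factor. Its leafwise measures at $(g^{-1}x,g)$ are the conjugates by $g^{-1}$ of those of $\mu$ at $x$. Passing to an ergodic component, we may thus assume in all proofs that $c^\bn=1$. This changes neither $M$ nor the rank.

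Fix $[\alpha]$ and $a=a^\bn$ such that $\alpha(\bn)>0$ and no Lyapunov exponent vanishes at $\bn$. Then $C$ is the centralizer in $M$ of both $a$ and $A$. Let $\Pi$ be the Pinsker $\sigma$-algebra of $a$, and abbreviate
\[
U^\pm=U_{[\pm\alpha]},\qquad \mu_x^\pm=\mu_x^{[\pm\alpha]},\qquad I_x=I_x^{[\alpha]},\qquad g^{(n)}=a^nga^{-n}.
\]
A subscript $k$ denotes the $k$-component. Conjugation by $a$ multiplies each entry by a power of $\theta_k$, whose exponent we call the \emph{weight} of the entry. Weights are integers unless $k=\C$.

A measurable family of closed sets $Y_x$ is \emph{equivariant} if $Y_{bx}=bY_xb^{-1}$ for all $b\in A$.

\begin{Lemma}\label{families}
The following hold almost surely.
\begin{enumerate}
\item If $Y_x,Y_x'\subset U^\pm$ are equivariant and $Y_x\subset Y'_x$ near $1$, then $Y_x\subset Y'_x$.
\item The Zariski closure of an equivariant family of sets of matrices over $k$ is constant and normalized by $A$. For a family of subgroups of $U_k^\pm$ this closure is connected, and every open subgroup is Zariski dense in it.
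\item $I_x=\prod_kI_{x,k}$. If $k$ has characteristic zero, $I_{x,k}$ is the exponential of a Lie algebra over $\R$ or $\Q_p$. The group $I_{x,\C}$ is constant and normalized by the real powers of $a_\C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Contract an element of $Y_x$ along times at which the orbit of $x$ visits a set where the neighborhood of $1$ has a definite size.

(2) The polynomials of bounded degree that vanish on the set form a point of a Grassmannian. Under each $b\in A$, every orbit in that Grassmannian converges to a fixed point. By Poincar\'e recurrence and ergodicity the point is constant. An algebraic subgroup of $U_k^\pm$ normalized by $a$ is contracted by a torus, so it is connected. The Zariski closures of smaller and smaller open subgroups stabilize, and (1) applies to their limit.

(3) Let $J_x$ be the intersection of $I_x$ with the factors of characteristic zero. Near $1$, a closed subgroup of a product of real and $p$-adic unipotent groups coincides with a unique product of exponentials of Lie algebras (cf.\ \cite[\S6]{EK}). By (1), $J_x$ is such a product. Every $u\in I_x$ has a power in $J_x$, and $J_x$ is divisible, so the characteristic zero part of $u$ lies in $J_x$. The other components of $u$ have coprime finite orders, so they lie in $I_x$ too. The last claim follows as in (2), using a real Grassmannian.
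\end{proof}

\subsection{Multiple recurrence}
Whenever $\sigma$ is rational, we let $n$ run over multiples of its denominator. Furstenberg's theorem \cite{F} shows that
\begin{equation}\label{furst}
\limsup\mu(E\cap a^{-\sigma n}E\cap a^{-n}E)>0\qquad\text{if }\mu(E)>0,
\end{equation}
both as $n\to\infty$ and as $n\to-\infty$.

\begin{Lemma}\label{removal}
Let $\xi$ be a random variable and let $x=x(\xi)$ have law $\mu$. Let $f_1,f_2$ be measurable maps from $X$ to separable metric spaces, with $f_1$ $\Pi$-measurable. Let $\Theta(\xi,y_1,y_2)\ge0$ be measurable in $\xi$ and continuous in $(y_1,y_2)$. Suppose that, for some $\sigma\in\Q$,
\[
\Theta\bigl(\xi,f_1(a^{\sigma n}x),f_2(a^nx)\bigr)\to0
\]
in probability as $n\to\infty$, or as $n\to-\infty$. Then almost surely $\Theta(\xi,f_1(x),f_2(x'))=0$ for $\mu_x^\Pi$-almost every $x'$, and also for $x'=x$.
\end{Lemma}

\begin{proof}
Suppose the first conclusion fails. Then there are $\epsilon>0$, open sets $O_i$ with preimages $E_i=f_i^{-1}O_i$, and an event $E$ of positive probability on which $x\in E_1$, $\mu_x^\Pi(E_2)>0$, and $\Theta(\xi,\cdot)>\epsilon$ on $O_1\times O_2$. By (L5), the probability of $E\cap\{a^{\sigma n}x\in E_1,\ a^nx\in E_2\}$ is
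\[
\int\mathbb P(E|\Pi)(x)\,1_{E_1}(a^{\sigma n}x)\,\mu^\Pi_{a^nx}(E_2)\,d\mu(x)+o(1).
\]
For $n=0$ the three factors are bounded below on a common set of positive measure. By \eqref{furst} the integral does not tend to zero, a contradiction. The case $x'=x$ follows because $f_2(x)$ lies in the support of $(f_2)_*\mu_x^\Pi$.
\end{proof}

We will apply this to the homogeneous parts of polynomial maps. Let $\mathfrak n,\mathfrak w$ be finite-dimensional nilpotent associative $k$-algebras graded by weight, with the weights of $\mathfrak n$ positive. Let $\Phi:1+\mathfrak n\to1+\mathfrak w$ be polynomial, with $\Phi(1)=1$. If the weights of $\mathfrak w$ are positive, we also allow analytic germs at $1$. A monomial of $\Phi-1$ whose variables have total weight $e$, and whose value has weight $e'$, has \emph{slope} $e'/e$. We call $\Phi$ \emph{pure} if all its monomials have the same slope.

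Let $\Phi_1-1$ be the part of $\Phi-1$ of largest slope. The slope of a product lies between the slopes of its factors, strictly if these differ. So $\Phi_1^{-1}\Phi$ has only smaller slopes. Repeating, we obtain \emph{pure factors} $\Phi_l$ of slopes $\sigma_1>\sigma_2>\cdots$, and remainders $\Phi_{\ge l}$, such that
\begin{equation}\label{factor}
\Phi=\Phi_1\cdots\Phi_{l-1}\Phi_{\ge l},\qquad
\Phi_{\ge l}\bigl(u^{(-\sigma_ln)}\bigr)^{(n)}\to\Phi_l(u)\quad(n\to\infty).
\end{equation}
The convergence is locally uniform, since the rescaling multiplies a monomial by $\theta_k^{n(e'-\sigma_le)}$. For polynomials the process stops, because the homogeneous parts of $\Phi-1$ generate a finite-dimensional algebra. For germs, $\Phi_{\ge l}-1$ vanishes to an order that tends to infinity with $l$. We allow trivial factors, so that the list of slopes can be fixed for a family of maps.

Three variants will be used. The factors may be split off on the right. For polynomials the slopes may be taken in increasing order, with $n\to-\infty$ in \eqref{factor}. If the weights of $\mathfrak n$ are negative, we use the slopes $e'/|e|$ and the points $u^{(\sigma_ln)}$.

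\begin{Lemma}\label{continuation}
Let $J_x<U_k^\pm$ and $J'_x<U_k^+$ be equivariant closed subgroups, both equal to $I_{x,k}$ if $k=\C$. For almost every $x$ the following hold.
\begin{enumerate}
\item If a germ $\Phi:U_k^\pm\to U_k^+$ maps the small elements of $J_x$ into $J'_x$, then each of its pure factors maps $J_x$ into $J_x'$. If $\Phi$ is polynomial, then $\Phi(J_x)\subset J'_x$.
\item If $z\in C_k$ and $zJ'_xz^{-1}\subset J'_x$, then $z$ normalizes $J'_x$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $k=\C$, use \eqref{factor}, Lemma~\ref{families}(3) and dimension. Let $k\ne\C$, and say $J_x<U_k^+$. By \eqref{furst}, for almost every $x$ and every rational $\sigma$ there is a sequence $n\to\infty$ along which $J_x^{(\sigma n)}\to J_x$ and $(J'_x)^{(n)}\to J'_x$ in the Chabauty topology.

(1) Inductively, $\Phi_{\ge l}$ maps the small elements of $J_x$ into $J'_x$. Given $u\in J_x$, choose $u_n\in J_x^{(\sigma_ln)}$ tending to $u$. Then $\Phi_{\ge l}(u_n^{(-\sigma_ln)})^{(n)}$ lies in $(J'_x)^{(n)}$ and tends to $\Phi_l(u)$. So $\Phi_l(u)\in J'_x$.

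(2) Conjugation by $z$ is bi-Lipschitz. It therefore changes the covering numbers of a compact open subgroup of $J'_x$ by a bounded factor. The image has positive Haar measure in $J'_x$, so it is open. Now apply (1) to conjugation by $z^{-1}$.
\end{proof}

\section{Proof of Theorem~\ref{structure}}

\subsection{The invariance groups have zero entropy}
By (L5), the following proposition proves Theorem~\ref{structure}(1).

\begin{Proposition}\label{pinsker}
The map $x\mapsto I_x$ is $\Pi$-measurable, and $I_x$ preserves $\mu_x^\Pi$.
\end{Proposition}

\begin{proof}
The second claim follows from the first and (L4). By Lemma~\ref{families}(3), it is enough to treat $I_{x,k}$ for $k\ne\C$. Write $U_k^+=1+\mathfrak u$ and $U_j=1+\mathfrak u^j$. Let $J^j_x$ be the closure of the image of $I_{x,k}$ in $U_1/U_j$. We assume that $J^j$ is $\Pi$-measurable and prove the same for $J^{j+1}$.

Let $(x,y=ux)$ be a $U^+$-pair. Then $J_y^j=J_x^j$ and $J_y^{j+1}=uJ_x^{j+1}u^{-1}$. The commutator $uwu^{-1}w^{-1}$ defines a polynomial map $\Phi:U_1/U_j\to U_1/U_{j+1}$, all of whose slopes exceed $1$. Suppose that $\Phi_1,\dots,\Phi_{l-1}$ map $J_y^j$ into $J_y^{j+1}$. Then
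\begin{equation}\label{strip}
\Phi_{\ge l}(w)\,w\in J_y^{j+1}\qquad\text{for }w\in J_x^{j+1}.
\end{equation}
Put $\sigma=\sigma_l>1$. By \eqref{factor}, the distance from $\Phi_l(w)$ to $J^{j+1}_{a^ny}$ tends to zero, uniformly for bounded $w\in J^{j+1}_{a^{\sigma n}x}$.

Fix a compact open subgroup $\Omega<U_1/U_j$. For each $\epsilon>0$ there is a bound such that, with probability at least $1-\epsilon$, the elements of $J_x^{j+1}$ within that bound project $\epsilon$-densely to $J^j_x\cap\Omega$. As $\mu$ is $a$-invariant, it follows that the mean of $\min\{1,\operatorname{dist}(\Phi_l(w),J^{j+1}_{a^ny})\}$ over $w\in J^j_{a^{\sigma n}y}\cap\Omega$ tends to zero in probability. Apply Lemma~\ref{removal} at $y$, with $f_1$ the normalized Haar measure on $J^j\cap\Omega$ and $f_2=J^{j+1}$. Since $\Omega$ is arbitrary, we get $\Phi_l(J^j_y)\subset J_y^{j+1}$.

After the last factor, \eqref{strip} says that $J_x^{j+1}\subset J_y^{j+1}$. By symmetry, $J^{j+1}$ is $U^+$-invariant. By (L2) it is invariant under the other $U_{[\beta]}$ expanded by $a$, and hence under their product. By (L5) it is $\Pi$-measurable.
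\end{proof}

\subsection{Two sources of invariance}
For the next lemma, let $(x,y)$ be a $U$-pair with $U<U^\mp$, and let $n\to\pm\infty$, so that $a^nx$ and $a^ny$ approach each other. Let $U'$ be a closed subgroup of $U^+$ or $U^-$ normalized by $A$. Fix $k$ and a number $\sigma$, rational unless $k=\C$. Given a bounded open neighborhood $\Omega$ of $1$ in $U_k^+$, let $u_n$ be a Haar random element of $I_{x,k}^{(\sigma n)}\cap\Omega$.

\begin{Lemma}\label{drift}
Let $\Psi:U_k^+\to U'$ be continuous and depend measurably on $(x,y)$. Suppose that, for arbitrarily large $\Omega$, there are random elements $g_n\in M$ and random probability measures $\eta_n$ on $X$, defined on events of probability tending to one, such that:
\begin{enumerate}
\item $g_n\Psi(u_n)^{-1}\to1$ in probability;
\item the expectations of $\eta_n$ and $g_n\eta_n$ are bounded by a fixed multiple of $\mu$;
\item $\mu^{U'}_\bullet$ equals $\mu^{U'}_{a^nx}$ almost everywhere for $\eta_n$, and equals $\mu^{U'}_{a^ny}$ almost everywhere for $g_n\eta_n$.
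\end{enumerate}
Then almost surely $\Psi(I_{x,k})$ lies in the invariance group of $\mu_{x'}^{U'}$ for $\mu_x^\Pi$-almost every $x'$. In particular it preserves $\mu_x^\Pi$.
\end{Lemma}

\begin{proof}
Represent $\mu_x^{U'}$ by a Radon measure $f(x)$, chosen as a Borel function of its class, and use the vague topology. Let $\vartheta(\rho,w)\ge0$ be a bounded continuous function that vanishes exactly when $\rho$ and $\rho w$ are proportional. Let $X'$ be a compact set of measure close to one on which $f$ is continuous and (L1) holds.

By (2), with probability close to one both $\eta_n$ and $g_n\eta_n$ give $X'$ mass more than $1/2$. With probability close to one also $a^nx,a^ny\in X'$ and $\Psi(u_n)$ lies in a fixed compact set. By (3), there is then $x_n\in X'$ with $g_nx_n\in X'$, $f(x_n)=f(a^nx)$ and $f(g_nx_n)=f(a^ny)$. Consider any limit $(x_\infty,w)$ of such pairs $(x_n,\Psi(u_n))$ along which the error in (1) tends to $1$. It satisfies $wx_\infty\in X'$ and $f(wx_\infty)=f(x_\infty)$, so $\vartheta(f(x_\infty),w)=0$ by (L1). It follows that $\vartheta(f(a^nx),\Psi(u_n))\to0$ in probability.

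Apply Lemma~\ref{removal} with $f_1$ the normalized Haar measure on $I_{x,k}\cap\Omega$, $f_2=f$, and $\Theta=\int\vartheta(y_2,\Psi(u))\,dy_1(u)$. If $k=\C$, then $f_1$ is constant and $\sigma$ plays no role. This proves the first claim. The second follows from (L4).
\end{proof}

The group $Z_0=\{z\in C:z\mu_x^\Pi=\mu_x^\Pi\}$ is an $A$-invariant function of $x$, so it is almost surely constant.

\begin{Lemma}\label{hopf}
There is a conull set $X_0$ with the following property. Let $\eta,\eta'$ be probability measures carried by $X_0$ and by one atom of $\Pi$. Suppose that $a^n\eta'=g_na^n\eta$, where $g_n\to z\in C$ as $n\to\infty$, or as $n\to-\infty$. Then $z\in Z_0$.
\end{Lemma}

\begin{proof}
Let $\lambda_x$ be the image of the $a$-ergodic component of $x$ under $x'\mapsto(x',\mu_{x'}^\Pi)$. It depends only on the atom of $\Pi$ containing $x$. Choose $X_0$ so that, for $x\in X_0$, the forward and backward orbits of $(x,\mu_x^\Pi)$ equidistribute for $\lambda_x$, and the second coordinate $\lambda_x$-almost surely has stabilizer $Z_0$ in $C$. Averaging $a^n\eta'=g_na^n\eta$ over $n$ shows that $z$, acting on the first coordinate only, preserves $\lambda_x$. So $z$ preserves almost every fiber measure $\mu_{x'}^\Pi$ of $\lambda_x$.
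\end{proof}

\subsection{Small elements}\label{local}
Fix $k$ and a typical $x$, and write $I=I_{x,k}$. Let $L$ be the block diagonal subgroup of $\GL(d,k)$ generated by $U_k^\pm$ and $C_k$, and let $P=U_k^-C_k$. An element of the \emph{big cell} $PU_k^+$ factors uniquely as
\[
g=\pp(g)\hh(g),\qquad \hh(g)\in U_k^+,\quad \pp(g)\in U_k^-\zz(g),\quad\zz(g)\in C_k.
\]
The big cell is defined by the nonvanishing of certain principal minors $\Delta_j$. These restrict to characters of $C_k$, and $\Delta_j(g)=\Delta_j(\zz(g))$. The maps $\pp,\hh,\zz$ are polynomials in the entries and the $1/\Delta_j$. Put
\[
S=\{q\in P:\hh(wq)\in I\text{ for all sufficiently small }w\in I\},\qquad V=V_x=S\cap U_k^-,
\]
and let $C_I$ be the normalizer of $I$ in $C_k$. For $k\ne\C$, let $B<L$ be the group of integral matrices congruent to $1$ modulo the uniformizer.

\begin{Lemma}\label{localgroup}
\begin{enumerate}
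\item An element $q\in P$ lies in $S$ if and only if all pure factors of $w\mapsto\hh(wq)$ map $I$ into $I$.
\item $V$ is a closed subgroup, and $S=V\rtimes C_I$.
\item There is a subgroup $\tilde F<L$, containing $I$ and with $\tilde F\cap P=S$, which is locally compact for a topology whose basic neighborhoods of $1$ are the products of neighborhoods of $1$ in $S$ and in $I$. Its modular function is trivial on $I$ and $V$. If $k\neq\C$, then $K=(S\cap B)(I\cap B)$ is a compact open subgroup of $\tilde F$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Necessity in (1) is Lemma~\ref{continuation}. If $q=vz\in S$ with $v\in U_k^-$ and $z\in C_k$, the first pure factor is $z^{-1}wz$. So $z\in C_I$ by Lemma~\ref{continuation}, and $v\in V$. Clearly $C_I$ normalizes $V$.

Let $k=\C$. If all pure factors preserve $I$, then $\log\hh(\exp(\xi)q)$, for $\xi\in\operatorname{Lie}I$, lies in $\operatorname{Lie}I$ to every order. This proves (1). For (2) and (3), let $\tilde F$ be the stabilizer of the real Zariski closure of $PI$ in $P\backslash L$. That closure meets the big cell exactly in $PI$.

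Let $k\ne\C$. The group $B$ acts on $U_k^+\cap B$ by $w\mapsto\hh(wg)$. These maps are power series with integral coefficients, and so are their inverses; hence they are isometries. For $q\in P\cap B$, the pure factors and the remainders also have integral coefficients. The product of the factors therefore converges to $\hh(wq)$ on $U_k^+\cap B$. If the factors preserve $I$, then $q$ maps $I\cap B$ isometrically into itself, and hence onto itself. The same argument applies to each $B^{(n)}$, and these groups cover $U_k^-$. This proves (1).

It also shows that $K_n=(S\cap B^{(n)})(I\cap B^{(n)})$ is the stabilizer of $I\cap B^{(n)}$ in $B^{(n)}$, hence a compact group. This gives (2). All the $K_n$ agree with $K$ near $1$. Let $\tilde F$ consist of the $g\in L$ for which $gKg^{-1}$ agrees with $K$ near $1$, and declare $K$ open. Then $\tilde F$ contains $C_I$ and the compact groups $K_n$, which cover $I$ and $V$. Finally, if $q\in\tilde F\cap P$ and $w\in I$ is small, then $\hh(wq)=\hh(q^{-1}wq)\in\hh(K)\subset I$.
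\end{proof}

\begin{Proposition}\label{support}
Almost surely, $v_k\in V_x$ for all $v\in\supp\mu_x^-$.
\end{Proposition}

\begin{proof}
Let $(x,y=vx)$ be a $U^-$-pair, and split the pure factors of $\Phi(u)=\hh(uv_k)$ off on the right. The first is $\Phi_1(u)=u$, and the others have slopes in $(0,1)$. Suppose that $\Phi_1,\dots,\Phi_{l-1}$ preserve $I$. Put $\psi=\Phi_{l-1}\cdots\Phi_1$ and $\sigma=\sigma_l$. We apply Lemma~\ref{drift} with $\Psi=\Phi_l$ and $U'=U^+$.

Let $u=u_n^{(-\sigma n)}\in I$. Then $uv=q_n\Phi_{\ge l}(u)\psi(u)$, where $q_n\in U^-C$ tends to $v$. Let $\eta_n$ be the point mass at $a^n\psi(u)x$, and let $g_n=(q_n\Phi_{\ge l}(u))^{(n)}$. Then $g_n\eta_n$ is the point mass at $a^nuy$. Condition (1) follows from \eqref{factor}, since $q_n^{(n)}\to1$.

Given the atom of $\Pi$, the element $u$ is independent of $(x,y)$. So $a^nuy$ has law $\mu$, by Proposition~\ref{pinsker}. The polynomials $w\mapsto\psi(w^{(-\sigma n)})^{(\sigma n)}$ preserve $I^{(\sigma n)}$ and tend to the identity. If $k\ne\C$ and $\Omega=U_k^+\cap B^{(j)}$, they are eventually isometries for an invariant metric on $\Omega$, and so preserve Haar measure on $I^{(\sigma n)}\cap\Omega$. If $k=\C$, they are eventually injective on $I\cap\Omega$, with Jacobian close to one. In both cases, on an event of probability tending to one, the law of $\psi(u)$ given $(x,y)$ is bounded by a measure on $I$ of bounded mass that depends only on the atom of $\Pi$. This gives (2). Condition (3) follows from (2) and (L1), because $u,\psi(u)\in I_x=I_y$.

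Thus $\Phi_l(I)\subset I$. By induction and Lemma~\ref{localgroup}, $v_k$ lies in the closed group $V_x$ almost surely.
\end{proof}

\subsection{Large elements}\label{global}
Theorem~\ref{structure}(2) follows from Proposition~\ref{support} and the next result.

\begin{Proposition}\label{large}
For almost every $x$, if $u\in I$, $v\in V$ and $uv$ lies in the big cell, then $\hh(uv)\in I$.
\end{Proposition}

\begin{proof}
In characteristic zero, $\log\hh(\exp(\xi)v)$ is a rational function of $\xi\in\operatorname{Lie}I$, and there is nothing more to prove. Let $k$ have characteristic $p$, and let $F$ be the closure of $\langle I,V\rangle$ in $\tilde F$. We will show that $\hh(F\cap PU_k^+)$ is a finite union of cosets of $I$. It then agrees with $I$ near $1$, and Lemma~\ref{families}(1) finishes the proof.

\smallskip\noindent\emph{Step 1. If $g\in\tilde F$ lies in the big cell, then $\pp(g)\in S$, and $\hh(g)$ lies in $\tilde F$ and normalizes $I$.}

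Put $c=\hh(g)$, $z=\zz(g)$ and $\lambda(w)=\hh(w\,\pp(g)^{-1})$. For small $w\in I$ we have $gwg^{-1}\in K$. Hence $\lambda$ maps the small elements of $cIc^{-1}$ into $I$. Also $\lambda(w^{(-n)})^{(n)}\to zwz^{-1}$.

Let $I_j=I\cap U_j$, with $U_j$ as in Proposition~\ref{pinsker}, and assume that $c$ and $z$ normalize $I_{j+1}$. Factor the map $\Phi(w)=cwc^{-1}w^{-1}$ from $U_j$ to $U_{j+1}$; its slopes exceed $1$. If $\Phi_1,\dots,\Phi_{l-1}$ map $I_j$ into $I_{j+1}$, then $\Phi_{\ge l}(w)w\in cIc^{-1}$ for $w\in I_j$. So $\lambda(\Phi_{\ge l}(w)w)\in I$ for small $w\in I_j$. The first pure factor of this germ is $z\Phi_lz^{-1}$. Lemma~\ref{continuation} gives $z\Phi_l(I_j)z^{-1}\subset I_{j+1}$, and so $\Phi_l(I_j)\subset I_{j+1}$.

It follows that $cI_jc^{-1}\subset I_j$, with equality because $c$ has finite order. Now $\lambda$ maps the small elements of $I_j$ into $I$, so $z$ normalizes $I_j$ by Lemma~\ref{continuation}. Downward induction on $j$ shows that $c$ normalizes $I$. Thus $\pp(g)^{-1}\in S$.

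\smallskip\noindent\emph{Step 2. The reductive quotient.}

By Lemma~\ref{families}, the Zariski closure $\bF$ of $F$ is connected, independent of $x$ and normalized by $A$, and $K\cap\bF$ is Zariski dense in it. The maps $\pp,\hh,\zz$ preserve $K\cap\bF$, so they preserve $\bF$. In what follows we take points over a sufficiently large finite extension of $k$ where necessary.

Choose a maximal flag invariant under $\bF$ and $A$, and split it $A$-equivariantly. Let $\pi(g)$ be the block diagonal part of $g\in\bF$. The homomorphism $\pi$ commutes with $\pp,\hh,\zz$ and preserves the $\Delta_j$. Its image $\bH$ is connected reductive, and $\bH\cap P$ is a parabolic subgroup with Levi factor $\bH^0=\bH\cap C_k$. Put $\bH^\pm=\bH\cap U_k^\pm$. By the density of $K\cap\bF$, the group $\pi(I)$ is Zariski dense in $\bH^+$, and there is $t\in K\cap C_k\cap\bF$ with $\pi(t)$ regular semisimple. We claim:
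\begin{equation}\label{closed}
\text{$\pi(I)$ and $\pi(V)$ are closed, and $\pi(\hh(f))\in\pi(I)$ for all $f\in F\cap PU_k^+$.}
\end{equation}

Let $\bH_j$ be generated by the root groups of weight at least $j\ge1$. On the vector group $\bH_j/\bH_{j+1}$, the element $t$ acts diagonally, with eigenvalues $\gamma$ satisfying $0<|\gamma-1|<1$. Letting $T$ act as $t-1$ makes this group a finite-dimensional vector space over $\F_p((T))$, on which $a$ acts linearly. Let $E_j$ be the image in it of $J=I\cap\pi^{-1}\bH_j$. We first show that $E_j$ is a subspace.

The images of the groups $J\cap B^{(n)}$ are commensurable compact $\F_p[[T]]$-modules, so their union $E_j$ is an $\F_p[[T]]$-module. Choose elements of $J$ whose images form a basis of its span $E'$. Along some sequence $n\to\infty$ we have $J^{(-n)}\to J$, so these elements are limits of elements of $J^{(-n)}$. The images of the latter form bases of $(E')^{(-n)}$ that converge to a fixed independent system. Hence $E_j^{(-n)}$ contains a ball of fixed radius in $(E')^{(-n)}$. Conjugating back gives $E_j=E'$.

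In particular, every $E_j$ is closed. By the open mapping theorem, convergent sequences in $E_j$ have convergent lifts to $J$. Going through the layers in turn shows that $\pi(I)$ is closed. The same proof applies to $V$.

Now let $c=\hh(f)\in\tilde F$. We may replace $t$ by $t^{p^i}$, whose image is still regular. For large $i$ we then have $c^{-1}tct^{-1}\in K\cap U_k^+\subset I$, so conjugation by $t$ preserves $cI$. If $c'\in cI$ and $\pi(c')\in\bH_j$, the class of $\pi(c')$ in $\bH_j/\bH_{j+1}$ is mapped into $E_j$ by $T$. It therefore lies in $E_j$, and we can correct $c'$ within $cI$ so that $\pi(c')\in\bH_{j+1}$. This proves \eqref{closed}.

Put $Q=\{f\in F:\pi(f)\in P\}$, a closed subgroup of $F$ contained in the big cell. By \eqref{closed}, $\hh(F\cap PU_k^+)=\hh(Q)I$.

\smallskip\noindent\emph{Step 3. The map $\kappa(f)=\hh(f)^{-1}I$ is a homomorphism from $Q$ to $N_{U_k^+}(I)/I$.}

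Let $R=\tilde F\cap\ker\pi$ and $R_1=(R\cap S)(R\cap I)$. By Step~1, $R_1=\{g\in R:\hh(g)\in I\}$. If $w\in I$, $q\in S\cap\bF$, and one of them lies in $R$, then
\begin{equation}\label{radical}
\hh(wq)\in I.
\end{equation}
Indeed, the minors $\Delta_j(wq)$ are constant as $w$ varies in $I$, or in $I\cap R$, respectively. So $\hh(wq)$ agrees there with a polynomial, and Lemma~\ref{continuation} applies. By \eqref{radical}, $R_1$ is a group normalized by $I$ and $V$. It is open in $R$, hence closed in $\tilde F$ and normalized by $F$.

Let $c\in R\cap U_k^+$. Then $cfc^{-1}f^{-1}\in R_1$ for all $f\in F$. For $f\in I$ this is Step~1. For $f\in V$, the expression $\hh(cfc^{-1}f^{-1})$ is polynomial in $f$ and lies in $I$ for small $f$, so Lemma~\ref{continuation} applies again. The general case follows because the condition says that conjugation by $f$ fixes the coset $c^{-1}R_1$.

Now let $f_1,f_2\in Q$, $c_i=\hh(f_i)\in R$, and $g=c_1f_2c_1^{-1}f_2^{-1}\in R_1$. By \eqref{radical},
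\[
\hh(f_1f_2)=\hh(gf_2)\,c_1=\hh\bigl(\hh(g)\pp(f_2)\bigr)\,c_2c_1\in Ic_2c_1 .
\]
So $\kappa$ is a homomorphism. It is trivial on $F\cap R_1$ and on the open subgroup $Q\cap K$.

\smallskip\noindent\emph{Step 4. The group $F/(F\cap R_1)$ is compactly generated.}

Choose a maximal torus in $\bH^0$ and a Borel subgroup $\mathbf B<\bH\cap P$ containing it. Let $w_0$ represent the longest element of the Weyl group, and put $b=a\,w_0a^{-1}w_0^{-1}$. For a root $\gamma$ of $\bH^+$ we have $|\gamma(a)|>1\ge|\gamma(w_0aw_0^{-1})|$, so $|\gamma(b)|>1$.

By Zariski density, some $u\in I$ has $\pi(u)$ in the open cell $(\bH\cap P)w_0\mathbf B$. By recurrence, there are $u_n\in I$ with $u_n^{(-n)}\to u$ along a sequence $n\to\infty$. Write $\pi(u_n^{(-n)})=q_nw_0q_n'$, with convergent sequences $q_n,q'_n\in\bH\cap P$. Then
\[
\pi(u_n)=q_n^{(n)}\,b^n\,w_0\,(q'_n)^{(n)},
\]
and the outer factors converge to elements $z_1,z_2\in\bH^0$. Choose $f\in F$ such that $w_0z_2\pi(f)$ lies in the big cell. Then $\pi(\zz(u_nf))$ is $b^n$, multiplied on both sides by bounded elements of $\bH^0$. For large $n$, the element $z=\zz(u_nf)$ therefore expands $\operatorname{Lie}\bH^+$ and contracts $\operatorname{Lie}\bH^-$. A power of $z$ is semisimple, so $z$ also expands the group $\bH^+$ and contracts $\bH^-$.

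By Step~1 and \eqref{closed}, $z\in C_I$, and $g=zc\in F$ for some $c\in R\cap U_k^+$. By Step~3, $g$ and $z$ act in the same way on the images of $I$ and $V$ in $F/(F\cap R_1)$. By \eqref{closed}, we have $I/(I\cap R)\cong\pi(I)$ and $V/(V\cap R)\cong\pi(V)$ as topological groups. So powers of $g$ conjugate each element of these images into the image of $F\cap K$. Hence $g$ and $F\cap K$ generate the quotient.

\smallskip\noindent\emph{Step 5. Conclusion.}

The projective variety $(\bH\cap P)\backslash\bH$ is covered by the translates of its big cell under finitely many elements $\pi(f_i)$, $f_i\in F$. By compactness, for every $f\in F$ some $\pi(\hh(ff_i^{-1}))$ is defined and lies in a fixed compact set. By \eqref{closed}, $F=\bigcup_iQ\Omega f_i$ for a compact set $\Omega\subset I$.

A closed cocompact subgroup of a compactly generated locally compact group is compactly generated \cite{MS}. This applies to $Q/(F\cap R_1)$, so $\kappa(Q)$ is finitely generated by Step~3. It is also nilpotent of finite exponent, and hence finite. Thus $\hh(Q)I$ is a finite union of cosets of $I$.
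\end{proof}

\section{Proof of Theorem~\ref{main}}

We argue by downward induction on the rank, keeping $d$ and the number of factors of $M$ fixed. By symmetry in $\alpha$, it is enough to prove that
\begin{equation}\label{goal}
\delta_{-\alpha}(-\bn)\le\delta_\alpha(\bn).
\end{equation}
We will use the following bound. If $\cA\supset\Pi$ and $I_x$ preserves $\mu_x^\cA$, then $\mu_x^{\cA,[\alpha]}$ is left $I_x$-invariant. Counting disjoint $I_x$-translates of $\Omega^{(-n)}$ in a bounded set gives
\begin{equation}\label{lower}
d_\alpha^\cA(\bn)\ge d_\alpha^\inv(\bn).
\end{equation}
In particular, $d_\alpha(\bn)\ge d_\alpha^\inv(\bn)$.

Let $\mathfrak w_k$ be the associative $k$-algebra generated by the matrices $g_k-1$ with $g\in I_x\cup\supp\mu_x^-$. By Lemma~\ref{families}(2), it is constant, normalized by $A$, and graded by weight. There are two cases.

\subsection{All the algebras $\mathfrak w_k$ are nilpotent}
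Put $W_j=\prod_k(1+\mathfrak w_k^j)$ and $W_j^\pm=W_j\cap U^\pm$. Let $\nu=\mu_x^\Pi$ be a typical conditional measure.

\begin{Lemma}\label{smooth}
Let $U=W_i^\pm$, and let $N<W_1$ be a closed subgroup that preserves $\nu$. Suppose that $\supp\nu_y^U$ normalizes $N$ for almost every $y$. Let $\ee(y)$ be the $N$-ergodic component of $y$. Then:
\begin{enumerate}
\item $\ee(vy)=v\ee(y)$ for almost every $U$-pair $(y,vy)$;
\item for each $w\in N$, we have $\nu^U_{wy}=\nu_y^U$ almost everywhere.
\end{enumerate}
\end{Lemma}

\begin{proof}
By (L1), we may replace $U$ by the normalizer of $N$ in $U$. Then $g\nu$ is $N$-invariant for all $g\in U$.

(1) By \cite{Va}, a single Borel map $\ee$ gives the ergodic decomposition of every $N$-invariant probability measure. So for each $g\in U$ we have $\ee(gy)=g\ee(y)$ for $\nu$-almost every $y$. By Fubini, almost every $y$ satisfies this for Haar almost every $g$. If $y$ and $vy$ both do, then $g\ee(vy)=\ee(gvy)=gv\ee(y)$ for some $g$.

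(2) Let $y$ have law $\nu$, and let $g$ be independent of $y$ and Haar distributed in a bounded open symmetric set $\Omega\subset U$. The conditional law of $g^{-1}$ given $gy$ is the normalized restriction of $\nu_y^Ug^{-1}$ to $\Omega$. Indeed, if we also condition on the atom of $y$ in a subordinate $\sigma$-algebra, this is Bayes' formula on the event that the atom contains $\Omega gy$. That event has probability arbitrarily close to one.

The joint law of $(g,gy)$ is invariant under $N$ acting on the second coordinate. So the conditional law is the same at $gy$ and at $wgy=g(g^{-1}wg)y$, for each $w\in N$. Letting $\Omega$ grow, we find that $g^{-1}wg$ satisfies (2) for almost every $(g,w)$. The elements of $N$ that satisfy (2) thus form a conull subgroup, which must be all of $N$.
\end{proof}

Let $\cF_j$ be the set of polynomial maps $\phi:U_k^+\to1+\mathfrak w_k^j$, for any $k$, such that $\phi(1)=1$ and $\phi(I_{x,k})$ preserves $\nu$. Let $N_j$ be the closed group generated by these sets $\phi(I_{x,k})$. Conjugation by $N_1$ preserves $\cF_j$, so $N_j\lhd N_1$. A linear projection $U_k^+\to W_1^+\cap U_k^+$ belongs to $\cF_1$, so $I_x\subset N_1$.

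\begin{Proposition}\label{nilpotent}
For all $i,j\ge1$ and almost every $W_i^\pm$-pair $(x,y=vx)$, the element $v$ normalizes $N_j$.
\end{Proposition}

\begin{proof}
This is trivial when $i+j\ge d$. We may therefore assume it for $(i,j+1)$ and for $(i+1,1)$, with both signs. Let $\ee$ denote the $N_{j+1}$-ergodic component. By Lemma~\ref{smooth}, $\ee(y)=v\ee(x)$, and the leafwise measures on $W^\pm_{i+1}$ are $N_1$-invariant functions.

The maps of bounded degree in $\cF_j$ form a closed subset of a finite-dimensional space. Using a countable dense family of measurable selections, it suffices to consider one $\Pi$-measurable choice of $\phi\in\cF_j$. We show that
\[
\Phi(u)=\phi(u)v\phi(u)^{-1}v^{-1}\in W_{i+j}
\]
belongs to $\cF_{j+1}$. This gives $vN_jv^{-1}\subset N_j$, and exchanging $x$ and $y$ gives equality.

If $v\in U^-$, factor $\Phi$ with decreasing slopes and let $n\to\infty$. If $v\in U^+$, use increasing slopes and let $n\to-\infty$. Suppose that $\Phi_1,\dots,\Phi_{l-1}\in\cF_{j+1}$. For $u\in I_{x,k}$, the measure $\phi(u)\ee(y)=\Phi(u)v\,\phi(u)\ee(x)$ is $N_{j+1}$-invariant. Hence
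\begin{equation}\label{shear}
\phi(u)\ee(y)=\Phi_{\ge l}(u)v\,\phi(u)\ee(x).
\end{equation}
If $u$ is independent of $(x,y)$ given the atom of $\Pi$, then $\phi(u)\ee(x)$ and $\phi(u)\ee(y)$ both have expectation $\mu$.

Suppose that $\sigma_l=0$. Then $(\Phi_{\ge l}(u)v)^{(n)}\to\Phi_l(u)\in C$. By \eqref{shear} and Lemma~\ref{hopf}, $\Phi_l(u)\in Z_0$ for almost every $u\in I_{x,k}$, and hence for all $u\in I_{x,k}$.

Suppose that $\sigma_l\neq0$. Apply Lemma~\ref{drift} with $\Psi=\Phi_l$, with $U'=W_{i+1}^\pm$ according to the sign of $\sigma_l$, and with
\[
u=u_n^{(-\sigma_ln)},\qquad \eta_n=a^n\phi(u)\ee(x),\qquad g_n=(\Phi_{\ge l}(u)v)^{(n)}.
\]
Its three conditions follow, in order, from \eqref{factor}, from \eqref{shear}, and from the $N_1$-invariance of the leafwise measures on $U'$.

In both cases $\Phi_l\in\cF_{j+1}$, which completes the induction.
\end{proof}

Since $\mu_x^-$ is supported on $W_1^-$, Proposition~\ref{nilpotent} and Lemma~\ref{smooth} show that it is an $I_x$-invariant function on each atom of $\Pi$. So $I_x$ preserves $\mu_x^\cA$ for $\cA=\Pi\vee\cA_{-\alpha}$. By (L1) and (L2), $d^\cA_{-\alpha}=d^\inv_{-\alpha}$, and $d_\beta^\cA=d_\beta$ for $[\beta]\ne[\pm\alpha]$. Now (L3) and \eqref{lower} give
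\[
\delta_{-\alpha}(-\bn)=d_\alpha(\bn)-d_\alpha^\cA(\bn)\le\delta_\alpha(\bn).
\]
This proves \eqref{goal} in the first case.

\subsection{Some algebra $\mathfrak w_k$ is not nilpotent}
Fix such a $k$ and use the notation of \S\ref{local}. We will find a new diagonalizable element that preserves $\mu$.

\begin{Lemma}\label{unbounded}
For almost every $x$ and a set of $v$ of positive $\mu_x^-$-measure, there is $u\in I$ such that $uv_k$ lies in the big cell and $|\Delta_j(uv_k)|>1$ for some $j$.
\end{Lemma}

\begin{proof}
Let $\mathbf I$ and $\mathbf V$ be the Zariski closures of $I$ and $(\supp\mu_x^-)_k$. They are constant. By (L1), $\mathbf Vv_k=\mathbf V$ for typical $v$, so $\mathbf V$ is a group; this argument is from \cite{EL08}. The connected group $\mathbf W$ generated by $\mathbf I$ and $\mathbf V$ is not unipotent, by Kolchin's theorem.

Suppose that all $\Delta_j$ equal $1$ on $\mathbf{IV}$. By Proposition~\ref{support} and Zariski density, $\mathbf{IV}\subset P\mathbf I$. Hence $\mathbf W=(\mathbf W\cap P)\mathbf I$. In the reductive quotient of $\mathbf W$, a unipotent group then acts transitively on the flag variety determined by $a$. This variety is both affine and projective, so it is a point. Thus $\mathbf I$ and $\mathbf V$ have trivial image in the quotient, a contradiction.

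So for some $j$, the function $u\mapsto\Delta_j(uv_k)$ is nonconstant on $I$ for all $v$ in an open set that meets $\supp\mu_x^-$. Take its homogeneous part of largest weight that does not vanish on $I$, and a point $u\in I$ where that part is nonzero. By recurrence there are $u_n\in I$ with $u_n^{(-n)}\to u$, and then $|\Delta_j(u_nv_k)|\to\infty$. Open subsets of $I$ are Zariski dense, so a small perturbation puts $u_nv_k$ in the big cell.
\end{proof}

Next we control the other exponents. Let $\cB$ be the $\sigma$-algebra of sets that are invariant under both $U^+$ and $U^-$. For each open half-plane $\tau$ of functionals bounded by the line $\R\alpha$, let $U_\tau$ be the product of the $U_{[\beta]}$ with $\beta\in\tau$. It is normalized by $U^\pm$. By (L2), $\mu_x^{\cB,U_\tau}$ is $\cB$-measurable. By (L4), it is the Haar measure of a $\cB$-measurable closed subgroup $J_x^\tau$.

By (L2), the support of $\mu_x^{\cB,U^\pm U_\tau}$ is $(\supp\mu_x^\pm)J_x^\tau$. Comparing these supports at the two points of a $U^\pm$-pair, using (L1), shows that $\supp\mu_x^\pm$ normalizes $J_x^\tau$. Any element of $U^\pm$ that normalizes $J^\tau_x$ preserves its Haar measure, because $U^\pm U_\tau$ is nilpotent.

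Let $Z$ be the group of $z\in C_I$ that preserve $\mu$, lie in the kernel of the modular function of $\tilde F$, and normalize every $J_x^\tau$ while preserving its Haar measure. This closed group is an $A$-invariant function of $x$, so it is almost surely constant.

\begin{Lemma}\label{newelement}
$Z$ contains an element $s$, diagonalizable over a finite extension of $k$, which has determinant one on each block of $L$ and satisfies $|\Delta_j(s)|\ne1$ for some $j$.
\end{Lemma}

\begin{proof}
Take a typical $U^-$-pair $(x,y=vx)$ as in Lemma~\ref{unbounded}. For $u\in I$ with $uv_k$ in the big cell, write $uv=v'zu'$, where $v'\in U^-$, $z=\zz(uv_k)$ and $u'=\hh(uv_k)$. We claim that $z\in Z$.

By Proposition~\ref{large}, $u'\in I$. So $v'_kz\in\tilde F\cap P=S$. By Lemma~\ref{localgroup}, $z\in C_I$ and $v_k'\in V$, and the modular function of $\tilde F$ is trivial at $z$.

The element $v'z=uv(u')^{-1}$ normalizes $J_x^\tau$. We have $(v'z)^{(n)}\to z$, and $(J_x^\tau)^{(n)}\to J_x^\tau$ along a subsequence. So $z$ normalizes $J^\tau_x$, and hence so does $v'$. Since $u,v,u',v'$ preserve its Haar measure, so does $z$.

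For small $w\in I$ we have $\hh(wuv_k)=z^{-1}\hh(wv'_k)z\,u'$. Here $w\mapsto\hh(wv_k')$ is a local isometry of $I$ for an invariant metric, or a local diffeomorphism if $k=\C$. So $u\mapsto u'$ is nonsingular for Haar measure. As $I$ preserves $\mu_x^\Pi$, for almost every $u$ the points $u'x$ and $uy=v'zu'x$ lie in $X_0$ and in the same atom of $\Pi$. By Lemma~\ref{hopf}, $z$ preserves $\mu$. By continuity this holds for all $u$, and the claim follows.

Choose $u$ with $|\Delta_j(z)|>1$. In characteristic $p$, a power of $z$ is semisimple, and we take it as $s$. In characteristic zero, $\xi\mapsto\zz(\exp(\xi)v_k)$ is a rational map over $\R$ or $\Q_p$, with values in $Z$ and with value $1$ at $0$. A suitable product of copies of this map and its inverse dominates the algebraic group they generate, and so is a submersion somewhere. Thus $Z$ contains an open subgroup of the rational points of that group. It therefore contains a power of the unipotent part of $z$, and so a power $s$ of its semisimple part.
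\end{proof}

Extend $k$ and conjugate within $C$ so that $s$ becomes diagonal. Then $\mu$ is invariant and ergodic under $A'=\langle A,s\rangle$.

Suppose first that $A'$ has larger rank than $A$. Then $U^+$ is a product of coarse Lyapunov subgroups $U_{[\beta]}$ of $A'$, with pairwise independent exponents, and $U^-$ is the product of the corresponding $U_{[-\beta]}$. By (L2), $\cA_\alpha=\bigvee_\beta\cA_\beta$. By (L1) and (L2), $d_\beta^{\cA_\alpha}=d_\beta^{\cA_\beta}$. Hence $\delta_{\alpha}=\sum_\beta\delta_{\beta}$ on $\Z^r$, and likewise $\delta_{-\alpha}=\sum_\beta\delta_{-\beta}$. The inductive hypothesis gives $\delta_\alpha+\delta_{-\alpha}=0$.

Suppose now that the rank is unchanged. Then $A'$ has the same coarse Lyapunov subgroups as $A$. We extend all our functionals to $A'$. If $\alpha(s)$ were zero, the eigenvalues of $s$ on each block of $L$ would have a common absolute value. By Lemma~\ref{newelement} this value would be one, contradicting $|\Delta_j(s)|\neq1$. So we may assume that $\alpha(s)>0$. As $s$ is trivial in the other factors, $U^\pm=U_k^\pm$.

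We now count entropy. For every $\tau$,
\[
\sum_{[\beta]\subset\tau}d_\beta^\cB(s)=\log\md_{J_x^\tau}(s)=0.
\]
Also $d^\cB_{\pm\alpha}=d_{\pm\alpha}$. Thus (L3), applied to $A'$ and $\cB$, gives $d_\alpha(s)=d_{-\alpha}(s^{-1})$.

Conjugation by $s$ is an isometry of $C_k$, so $\md_{C_I}(s)=1$. The set $VC_II$ is open in $\tilde F$, so
\[
1=\md_{\tilde F}(s)=\md_V(s)\md_I(s).
\]
Since $s$ normalizes $I_x$, the group $V_x$ is constant on the $s$-ergodic components of $\mu$. It supports $\mu_x^-$, by Proposition~\ref{support}. Applying (L6) to these components, we obtain
\[
d_\alpha^\inv(s)\le d_\alpha(s)=d_{-\alpha}(s^{-1})\le\log\md_V(s^{-1})=\log\md_I(s)=d_\alpha^\inv(s).
\]
Equality holds throughout. So $\delta_\alpha=0$, and by (L6) $\mu_x^-$ is the Haar measure of $V_x$, which gives $\delta_{-\alpha}=0$. This proves \eqref{goal}, and with it Theorem~\ref{main}. \qed

\section{Proof of Corollary~\ref{cor}}

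By (L1)--(L3), $h_\mu(a)-h_\mu(a|\cA_\alpha)=\delta_\alpha(\bn)$. By the Abramov--Rokhlin formula, $\delta_\alpha(\bn)$ is therefore the entropy of the factor $x\mapsto\mu_x^{[\alpha]}$. If it vanishes, then $\cA_\alpha\subset\Pi$, and (L5), (L1) and (L4) show that $\mu_x^{[\alpha]}$ is the Haar measure of $I_x^{[\alpha]}$. The converse is clear from the definitions. So (1) follows from Theorem~\ref{main}.

By (L3) and (L4), $d_\beta^\inv=0$ exactly when $I_x^{[\beta]}$ is trivial. Together with Theorem~\ref{main}, this gives (2). It also gives (3), because for $r=1$ both $D_\mu(\bn,[\alpha])$ and $D_\mu(-\bn,[-\alpha])$ equal $h_\mu(a^\bn)$. \qed

\end{document}
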